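# Non-wandering surface flows and invariant area

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yokoyama proved that a non-wandering surface flow is topologically equivalent to a smooth flow, and later that the smooth model can be chosen area-preserving if there are finitely many singular points. We treat infinite singular sets on closed surfaces. The smooth model can always be made to preserve an area away from the singular points lying in quasi-minimal sets. When those points form a totally disconnected set, we characterize the flows that have a globally area-preserving smooth model. Consequently, a problem of Nikolaev and Zhuzhoma has a positive answer on exactly three closed surfaces.

## 1. Introduction

Throughout, $M$ is a closed connected surface, not necessarily orientable, and a flow is a continuous $\mathbb R$-action. Two flows are *equivalent* if a homeomorphism carries the oriented orbits of one to those of the other. An *area* is a smooth positive density. For $1\le r\le\infty$, a flow is *$C^r$-conservative* if it is equivalent to the flow of a $C^r$ vector field preserving an area on $M$. Such a flow is non-wandering.

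Let $S$ be the singular set and $U=M\setminus S$. Let $\mathrm{Per}$ and $\mathrm{LD}$ be the unions of the periodic and of the locally dense orbits. Put
$$Q=\overline{\mathrm{LD}},\qquad E=S\cap Q .$$
For a non-wandering flow, $Q$ is a finite union of *quasi-minimal sets*, the closures of locally dense orbits.

### Known results

Yokoyama [Y1] proved that a flow is non-wandering if and only if $\mathrm{Per}\cup\mathrm{LD}$ is dense in $U$. Using Gutierrez's theorem [G], he deduced that every non-wandering flow is equivalent to a $C^\infty$ flow. Here $S$ is arbitrary, but no invariant area is obtained.

Katok [K] proved that a $C^1$ non-wandering flow on a closed orientable surface is $C^\infty$-conservative if its singular points are saddles. Nikolaev and Zhuzhoma [NZ, p. 62, Problem 5] asked for a proof that every $C^1$ non-wandering flow on a closed surface is $C^\infty$-conservative. The best result I know is Yokoyama's [Y2]: this holds for continuous flows with **finitely many** singular points.

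### New results

**Theorem A.** *Every non-wandering flow on $M$, with arbitrary singular set, is equivalent to a $C^\infty$ flow on $M$ that preserves an area on the complement of its set $E$. In particular, a flow without locally dense orbits is non-wandering if and only if it is $C^\infty$-conservative.*

The set $E$ carries a real obstruction. A *section* is an arc $\Sigma$ in the interior of a quasi-minimal set that has the form $\{0\}\times[-1,1]$ in a topological chart $(-2,2)^2$ with horizontal orbits. Let $\Omega$ be the set of interior points $x$ of $\Sigma$ whose first return $T(x)$ to $\Sigma$ exists and is an interior point. The set $\Omega$ is open, and its components are called *gaps*.

An *invariant length* is a finite non-atomic measure $\mu$ of full support on $\Sigma$ such that $\mu(TA)=\mu(A)$ for Borel sets $A\subset\Omega$. Write $\ell_1\ge\ell_2\ge\cdots$ for the $\mu$-lengths of the gaps, followed by zeros if there are finitely many. The section is *rapid* if some invariant length satisfies
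$$\mu(\Sigma\setminus\Omega)=0,\qquad \ell_n=O(n^{-k})\quad\text{for every }k .$$
This property is invariant under equivalence.

**Theorem B.**

1. *If a flow is $C^r$-conservative, $1\le r<\infty$, then every section has an invariant length with $\mu(\Sigma\setminus\Omega)=0$ and $\ell_n=O(n^{-(r+1)/2})$. If it is $C^\infty$-conservative, every section is rapid.*
2. *Suppose $E$ is totally disconnected. Then the flow is $C^\infty$-conservative if and only if it is non-wandering and every quasi-minimal set has a rapid section.*

When $E$ is finite, every section is rapid by Lemmas 2.1(c) and 2.3. So Theorem B contains the results of [K] and [Y2] quoted above, for closed surfaces.

**Corollary C.** *On the sphere, the projective plane and the Klein bottle, a flow is non-wandering if and only if it is $C^\infty$-conservative. In particular, the non-wandering flows on the sphere are, up to equivalence, exactly the flows of $C^\infty$ Hamiltonians.*

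*Every other closed surface carries a $C^\infty$ non-wandering flow that is not $C^1$-conservative, and one with countable singular set that is not $C^2$-conservative.*

By [G], a $C^2$ surface flow is equivalent to a $C^\infty$ one. The conservative analogue fails at every finite order.

**Theorem D.**

1. *For every integer $r\ge1$, some $C^\infty$ flow on the torus is $C^r$-conservative but not $C^{r+1}$-conservative. The exponent $(r+1)/2$ in Theorem B(1) is optimal.*
2. *Total disconnectedness cannot be dropped from Theorem B(2), even when $S$ is a single disc.*

I do not obtain a complete criterion when $E$ contains nontrivial continua, and I do not treat surfaces with boundary.

Section 2 adapts classical interval-exchange arguments (compare [K], [G]). Section 3 adapts Yomdin's proof of the quantitative Sard theorem [Yo]; gap conditions for critical values also appear in [BN]. The example for Theorem D(1) is modelled on Whitney's construction [W].

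## 2. Return maps

We use the following facts about a non-wandering flow; see [Y1, Theorem 2.5, Corollary 2.8] and the results of Maier, Markley and Cherry recalled there.

- It is equivalent to a $C^\infty$ flow.
- $\mathrm{Per}$ is open, so $Q\cap\mathrm{Per}=\emptyset$. The set $\mathrm{Per}\cup\mathrm{LD}$ is dense in $U$.
- Every non-closed recurrent orbit is locally dense.
- There are finitely many quasi-minimal sets. Each contains uncountably many orbits both of whose halves are dense in it.

Distinct quasi-minimal sets have disjoint interiors. For a $C^1$ vector field, a section can be slid along orbits, within its chart, to a smooth transversal with conjugate return map. We always do this.

Let $\Sigma$ be a union of sections in distinct quasi-minimal sets. Both $\Omega$ and $T\Omega$ are dense in $\Sigma$. Cut $M$ along $\Sigma$ to obtain a compact surface $M'$. For $x\in\Omega$, the orbit arc $\gamma_x$ from $x$ to $Tx$ joins the outgoing copy of $\Sigma$ to the incoming copy. These arcs are disjoint in $M'$.

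Call $x,y\in\Omega$ *parallel* if $x=y$, or if $\gamma_x$, $\gamma_y$, the outgoing interval $[x,y]$ and the incoming interval $[Tx,Ty]$ bound a closed disc $\Delta(x,y)\subset M'$. This is an equivalence relation with open classes. There are finitely many classes, because a compact surface with finitely many marked boundary points contains only boundedly many disjoint non-parallel arcs.

**Lemma 2.1.** *The convex hulls $V_1,\dots,V_d$ of the classes are disjoint open intervals covering $\Sigma$ up to a finite set. Moreover:*

*(a) $T$ extends to an injection $\hat T$ on $\bigcup V_i$ that maps each $V_i$ homeomorphically onto an open interval.*

*(b) On the union of the discs $\Delta(x,y)$ there is a continuous map $\pi$ to $\bigcup V_i$, characterized by $p\in\Delta(x,y)$ whenever $x<\pi(p)<y$ and $x,y$ are parallel.*

*(c) If $z\in V_i\setminus\Omega$, then $\pi^{-1}(z)$ meets $E$.*

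*Proof.* An orbit entering $\Delta(x,y)$ through $(x,y)$ can leave only through $(Tx,Ty)$, and similarly in backward time. So each class is order-convex in $\Omega$, its image is order-convex in $T\Omega$, and $T$ is strictly monotone on it. Density of $\Omega$ and $T\Omega$ gives the first assertion and (a).

Discs of different classes are disjoint. Within a class, $\gamma_z$ splits $\Delta(x,y)$ into $\Delta(x,z)$ and $\Delta(z,y)$. Density of $\Omega$ now gives (b).

In (c), the forward orbit of $z$ stays in every $\Delta(x,y)$ with $x<z<y$. Its limit set lies in $Q\cap\pi^{-1}(z)$ and is not a periodic orbit. By the Poincaré–Bendixson theorem it contains a singular point. ∎

**Lemma 2.2.** *Let $\tau$ be a compact transverse arc disjoint from $\Sigma$. A component of $\tau\cap\Delta(x,y)$ containing no endpoint of $\tau$ joins $\gamma_x$ to $\gamma_y$ and lies in $Q$. Furthermore, $\sup_{x\in\Omega}\#(\gamma_x\cap\tau)<\infty$.*

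*Proof.* A component with both ends on $\gamma_x$, or both on $\gamma_y$, would cut off a bigon. The flow would cross it in opposite senses at its two ends, which is impossible. Hence $\#(\gamma_x\cap\tau)\le\#(\gamma_y\cap\tau)+2$ for parallel $x,y$, and this gives the bound.

A periodic orbit cannot meet $\partial\Delta(x,y)\subset Q$. It therefore cannot cross a transversal separating this disc. So $\mathrm{LD}$ is dense in such a transversal. ∎

**Lemma 2.3.** *Every section has an invariant length.*

*Proof.* Take an orbit $x_n=T^nx_0$, $n\in\mathbb Z$, with both halves dense. Let $\mu$ be a weak limit of $N^{-1}\sum_{0\le n<N}\delta_{x_n}$. Testing against continuous functions with compact support in $T\Omega$ shows that $\mu$ is invariant.

*Full support.* Let $I$ be an open interval and $F=\partial I\cup(\Sigma\setminus\bigcup V_i)$. Cut $I$ at the points of $F$ and at the first backward $\hat T$-iterate in $I$, if any, of each point of $F$. On each of the finitely many pieces, the iterates of $\hat T$ remain continuous until the image first meets $I$, and that image lies in $I$. Each piece does return, since it contains some $x_n$. Thus return times to $I$ are bounded and $\mu(\bar I)>0$.

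*No atoms.* Fix $p$ and $k\ge1$. We claim that $I=(p,p+\delta)$ is disjoint from $\hat T^kI$ for small $\delta$. Otherwise $\hat T^k$ is an increasing homeomorphism between two right neighbourhoods of $p$. For $x_m$ close to $p$ on the right, one of the sequences $(x_{m\pm kn})_{n\ge0}$ is then monotone. The corresponding half-orbit has finitely many accumulation points, a contradiction.

The same holds on the left of $p$. So for every $L$, a small neighbourhood of $p$ has measure at most $2/L$. ∎

An invariant length extends to a **transverse measure on $U$**, also denoted $\mu$. Transport it by holonomy to the orbits meeting the interior of $\Sigma$, and give the remaining orbits measure zero. This is consistent because, off countable sets, holonomy maps of $\Sigma$ are locally powers of $T$.

The extension is locally finite. Indeed, let $b$ be the bound of Lemma 2.2 for a slight prolongation of $\tau$. By density of $\Omega$ and $T\Omega$, a forward or backward orbit from an interior point of $\Sigma$ meets $\tau$ at most $b$ times before returning. Hence $\mu(\tau)\le2b\,\mu(\Sigma)$.

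## 3. Proof of Theorem B(1)

Let the $C^r$ field $Z$ preserve an area $m$. For any local orientation, the form $\omega=m(Z,\cdot)$ is closed. So the flux $\mu=|\omega|$ on $\Sigma$ is an invariant length. Poincaré recurrence gives $\mu(\Sigma\setminus\Omega)=0$.

We use the following fact [YC, Chapter 4]. If $q$ is a polynomial of degree at most $k$, the part of $\{q\le0\}$ in a square of side $\delta$ has at most $C(k)$ components. Any two points of a component are joined within it by a path of length at most $C(k)\delta$.

Cover $S$ by finitely many closed coordinate squares disjoint from $\Sigma$. On each, write $\omega=dH$ with $H\in C^{r+1}$. Subdivide them into $O(\delta^{-2})$ squares of side at most $\delta$. On a small square, the Taylor polynomial $f$ of $H$ of degree $r$ satisfies $|\nabla H-\nabla f|\le C_1\delta^r$. The singular points lie in $\{|\nabla f|\le C_1\delta^r\}$, where $|\nabla H|\le2C_1\delta^r$.

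Thus $S$ is covered by $O(\delta^{-2})$ path-connected sets avoiding $\Sigma$, on each of which $H$ oscillates by at most $C_2\delta^{r+1}$. Given a small $\eta>0$, choose $\delta$ with $C_2\delta^{r+1}=\eta/3$.

Suppose $I_1<\dots<I_N$ are gaps of length at least $\eta$ in one class. For $i<N$, Lemma 2.1(c) gives a point $p_i\in E$ whose image under $\pi$ is the right endpoint of $I_i$. Choose $[a_i,b_i]\subset I_i$ of length $\eta/2$.

A path from $p_i$ to another $p_{i'}$ that avoids $\Sigma$ must leave $\Delta(a_i,b_{i+1})$. It therefore crosses one of the flow boxes $\Delta(a_i,b_i)$, $\Delta(a_{i+1},b_{i+1})$ from side to side, and $\omega$ has integral $\pm\eta/2$ along a subpath. So the $p_i$ lie in different sets of our cover, and
$$N-1=O(\delta^{-2})=O(\eta^{-2/(r+1)}).$$
Summing over the $d$ classes gives $\ell_n=O(n^{-(r+1)/2})$. If $Z$ is smooth, the same $\mu$ works for every $r$. ∎

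## 4. Removing unwanted zeros

Let $X$ be a smooth non-wandering vector field. Let $\Sigma$ consist of one section in each quasi-minimal set, with an invariant length $\mu$ extended to $U$. If $Q=\emptyset$, put $\mu=0$.

A function, form or vector field is *twisted* if it lives on the orientation double cover and changes sign under the deck involution $\sigma$. On an oriented surface this word can be ignored. Given an area $m$, a closed twisted $1$-form $\omega$ determines an area-preserving field $Z$ by $m(Z,\cdot)=\omega$. This field orients the leaves of $\omega$.

Choose a smooth twisted field $Y$ on $U$, tangent to $\Sigma$, with $(X,Y)$ positively oriented. Scale it so that $|Y|\le\operatorname{dist}(\cdot,S)$. Its flow $Y^t$ is then complete, and the diameter of $Y^{[-1,1]}p$ tends to $0$ as $p\to S$.

For a locally finite non-atomic transverse invariant measure $\nu$, let $A_\nu(p,t)$ be the signed $\nu$-length of the path $Y^{[0,t]}p$. It is continuous in $(p,t)$ and nondecreasing in $t$. A *potential* of $\nu$ is a local continuous function, constant on orbit arcs, whose increments along $Y$ are given by $A_\nu$. We write $H$ for potentials of $\mu$.

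A *regularization* of $\mu$ is a continuous twisted function $u$ on $U$ with two properties.

- **(R1)** The local functions $H+u$ are smooth, and $Y(H+u)\ge0$.
- **(R2)** For each $p$ there is $t_p$ with $A_\mu(p,t_p)=u(p)$, such that $\operatorname{diam}Y^{[0,t_p]}p\to0$ as $p\to S$.

It defines a closed twisted form $\omega_u=d(H+u)$ on $U$. This form may vanish on large sets and need not annihilate $X$.

**Lemma 4.1.** *Let $u$ be a regularization. Give $M$ any smooth structure agreeing with the original one on $U$. Then there is a smooth closed twisted form $\zeta$ on $M$, zero on $S$, such that $\omega_u+\zeta$ has no zeros in $U$. Moreover, a homeomorphism of $M$ fixing $S$ carries the oriented leaves of $\omega_u+\zeta$ to the orbits of $X$.*

*Proof.* We work on the orientation cover. A series of smooth objects with compact supports in $U$ converges in $C^\infty(M)$, and vanishes on $S$, if its positive coefficients are small enough.

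*Step 1: the periodic part.* Since $\mathrm{Per}$ is open, every periodic orbit on the cover has trivial holonomy. An annulus around it therefore supports a closed form $\alpha=b(y)\,dy$, with $y$ a first integral, such that $\alpha(Y)\ge0$, strictly on the given orbit. Sum countably many forms $\alpha-\sigma^*\alpha$ with small coefficients. We obtain a smooth closed twisted form $\rho$ with $\rho(X)=0$ and $\rho(Y)\ge0$, strictly on $\mathrm{Per}$.

The transverse measure $\nu=\mu+|\rho|$ has full support, since $\mathrm{Per}\cup\mathrm{LD}$ is dense in $U$. So $A_\nu(p,\cdot)$ is strictly increasing. By (R2), there is a unique $\theta(p)$, lying between $0$ and $t_p$, with
$$A_\nu(p,\theta(p))=u(p).$$
The function $\theta$ is continuous. Put $\omega'=\omega_u+\rho$, so that $\omega'(Y)\ge0$.

*Step 2: every $Y$-orbit meets $\{\omega'(Y)>0\}$.* We have
$$A_\nu\big(p,\,t+\theta(Y^tp)\big)=A_\nu(p,t)+u(Y^tp),\tag{1}$$
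and the $t$-derivative of the right side is $\omega'(Y)(Y^tp)$. If this vanishes identically, then $t+\theta(Y^tp)=\theta(p)$ for all $t$. By continuity of $\theta$, the point $Y^tp$ leaves every compact subset of $U$ as $t\to\infty$. By (R2), the increasing segments $Y^{[\theta(p),t]}p$ then have diameters tending to $0$, which is absurd.

*Step 3: positivity.* Given $p$, choose $s$ with $\omega'(Y)(Y^sp)>0$. Choose a compactly supported smooth function $b$ with $0\le b\le\omega'(Y)$ and $b(Y^sp)>0$. The function $f=\int_0^sb\circ Y^t\,dt$ has compact support and satisfies $Yf=b\circ Y^s-b$. Hence
$$Y(f-f\circ\sigma)\ge b\circ Y^s-2\omega'(Y).$$
Take countably many such functions $f_n$ for which the sets $\{b_n\circ Y^{s_n}>0\}$ cover. Put $w=\sum\varepsilon_n(f_n-f_n\circ\sigma)$. Choose $\varepsilon_n>0$ so small that $w$ is smooth on $M$, $\sum\varepsilon_n\le\frac12$, and
$$|w(p)|<\min_\pm|A_\nu(p,\theta(p)\pm1)-u(p)|.$$
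Set $\zeta=\rho+dw$ and $\omega=\omega_u+\zeta$. Then $\omega(Y)\ge\sum\varepsilon_n\,b_n\circ Y^{s_n}>0$.

*Step 4: the equivalence.* There is a unique continuous $\theta'$ with $A_\nu(p,\theta'(p))=u(p)+w(p)$, and $|\theta'-\theta|<1$. Define $h(p)=Y^{\theta'(p)}p$. This map commutes with $\sigma$ and extends continuously by the identity on $S$.

The analogue of (1) shows that $t\mapsto t+\theta'(Y^tp)$ is strictly increasing. On a closed $Y$-orbit, it commutes with translation by the period. So $h$ is injective, and it is a homeomorphism by invariance of domain.

If $G$ is a potential of $\nu$, then $G\circ h$ is a local primitive of $\omega$. Thus $h$ maps leaves to orbits and preserves co-orientations. It is homotopic to the identity through $Y^{s\theta'(p)}p$, so it also preserves the orientations of the leaves. ∎

**Proof of Theorem A.** We may assume the flow is smooth. Take $\mu$ from Lemma 2.3. Let $\kappa$ be a smooth even probability density supported in $[-1,1]$, and set
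$$u(p)=\int\kappa(t)A_\mu(p,t)\,dt .$$
Property (R2) holds with $|t_p|\le1$. Continuing $H$ along $Y$-paths, we have $(H+u)(p)=\int\kappa(t)H(Y^tp)\,dt$, which is nondecreasing along $Y$.

To see that this function is smooth, use a partition of unity in $t$. Locally each term is $\int\kappa_i(t)g(y(Y^tp))\,dt$, where $g$ is continuous and $y$ is a smooth first integral with $Yy>0$. The substitution $s=y(Y^tp)$ moves all dependence on $p$ into a smooth kernel. So $u$ is a regularization.

The form $\omega_u$ vanishes near $S\setminus E$. By Lemma 4.1, $\omega_u+\zeta$ is a smooth closed twisted form on $M\setminus E$ with zero set $S\setminus E$. Let $Z$ be its vector field for an area $m$. Choose a smooth function $f>0$ on $M\setminus E$ that decays so fast at $E$ that $fZ$ extends smoothly by zero. The field $fZ$ preserves $m/f$ on $M\setminus E$, and its flow is equivalent to that of $X$. ∎

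## 5. Proof of Theorem B(2)

Necessity was proved in Section 3. For sufficiency, keep the notation of Section 4 and choose $\Sigma,\mu$ witnessing rapidity. By Theorem A we may assume $E\ne\emptyset$.

We construct a regularization $u$ supported in $Q$, and a smooth structure on $M$, unchanged off $E$, in which $\omega_u$ extends smoothly by zero. Lemma 4.1 then finishes the proof, since homeomorphic smooth surfaces are diffeomorphic.

The idea is to surround $E$ by nested discs. The combinatorial complexity between consecutive discs will grow arbitrarily slowly, while the flux decays faster than any exponential.

### 5.1. Polygons

A *polygon system* $P$ is a finite union of disjoint closed discs, disjoint from $\Sigma$, with $E\subset\operatorname{int}P$. Its boundary is divided by *corners* into finitely many smooth sides. Each side is a $Y$-segment (a *gate*), an orbit segment, or disjoint from $Q$. Distinct gates are disjoint.

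Every neighbourhood of $E$ contains a polygon system. Indeed, a compact totally disconnected subset of a surface is covered by the interiors of finitely many disjoint small discs. Their boundaries meet $Q$ in a compact subset of $U$, near which we replace them by staircases of $X$- and $Y$-segments.

Let $c(P)$ be the number of sides plus the largest number of gate crossings of an arc $\gamma_x$. It is finite by Lemma 2.2. Pushing all sides slightly inward gives arbitrarily many nested copies of $P$. Their complexities have a common bound, by Lemma 2.2 applied to slight prolongations of the gates.

Fix a nested sequence of polygon systems shrinking to $E$, and insert enough such copies of each. Given any nondecreasing sequence of integers $c_j\to\infty$ with $c_0$ sufficiently large, we obtain polygon systems with
$$P_{j+1}\subset\operatorname{int}P_j,\qquad\bigcap_jP_j=E,\qquad c(P_j)\le c_j .$$
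The diameters of their components tend to $0$. The sequence $(c_j)$ will be specified in §5.6. Let $F_j$ be the set of values of $\pi$ at those corners of $P_j$ where $\pi$ is defined. Then $\#F_j\le c_j$.

### 5.2. A tree of intervals

Enumerate all gaps $I_n$ by decreasing length $\ell_n$. For an interval $C$, put $W(C)=\sum_{I_n\subset C}n^{-2}$. We define finite families $\mathcal A_j$ of open intervals, starting from $\mathcal A_{-1}=\{V_1,\dots,V_d\}$. At step $j\ge0$, treat each $C\in\mathcal A_{j-1}$ as follows.

- At most two gaps $I$ meet $C$ without lying in it. In each such $I\cap C$, mark a closed interval leaving out length less than $e^{-j^2}$.
- If $W(C)>0$, choose a weighted median gap in $C$, so that the gaps in $C$ on either side of it have weight at most $\frac23W(C)$. Mark a closed interval in it.
- Cut $C$ at the endpoints of the marked intervals and at the points of $F_j$.

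Marked intervals are taken nondegenerate. The resulting open intervals are the *children* of $C$; there are at most $7+c_j$. Those inside marked intervals are *finished*, and every $C$ has at least one finished child. The others are *active*, and they form $\mathcal A_j$.

By induction, $W(C)\le2(2/3)^j$ for $C\in\mathcal A_{j-1}$. Since $\mu(\Sigma\setminus\Omega)=0$, every member of $\mathcal A_j$ has length at most
$$\eta_j=2e^{-j^2}+\sum_{n^{-2}\le2(2/3)^j}\ell_n .$$
These numbers do not depend on the polygons. Rapid decay of $\ell_n$ gives
$$a^j\eta_j\to0\qquad\text{for every }a>0.\tag{2}$$

### 5.3. Boxes

Work in $M'$, and put $P_{-1}=M'$. For an interval $J$ created at step $j$, the *boxes of generation $j$ over $J$* are the components of
$$\pi^{-1}(J)\cap(P_{j-1}\setminus\operatorname{int}P_j)\ \text{ if $J$ is active},\qquad \pi^{-1}(J)\cap P_{j-1}\ \text{ if $J$ is finished}.$$

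**Claim.** *Each box is a flow box whose two vertical sides lie in gates or in $\Sigma$. Its closure is an immersed closed flow box in $Q\cap U$.*

Let $x<y$ lie in $J\cap\Omega$. The disc $\Delta(x,y)$ contains no corner of $P_{j-1}$ or $P_j$. A side that is not a gate cannot cross the boundary of this disc, so it misses the disc. By Lemma 2.2, the gates cut $\Delta(x,y)$ into rectangles whose vertical sides lie in $Q$. For finished $J$ this proves the claim, since $\bar J\subset\Omega$.

For active $J$, observe that orbit arcs in $Q\setminus\operatorname{int}P_j$ avoiding $\Sigma$ have bounded duration. Otherwise a limit of such arcs would give a compact invariant subset of $Q\setminus E$ missing the interior of $\Sigma$. A minimal subset of it would consist of non-closed recurrent orbits. These are locally dense and so meet the interior of $\Sigma$, a contradiction.

Hence every orbit entering one of our rectangles outside $\operatorname{int}P_j$ reaches the opposite side in uniformly bounded time. The rectangle is therefore a flow box in $Q$. Letting $x,y$ tend to the ends of $J$ proves the claim.

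The boxes have disjoint interiors. Each generation is finite, and generation $j$ lies in $P_{j-1}$, so the family is locally finite in $M\setminus E$. The boxes cover $\gamma_x$ whenever $x$ is not one of the countably many cutting points. Hence their closures cover $Q\setminus E$.

Let $\xi$ be a $\mu$-length coordinate on $\Sigma$. Since $\Omega$ and $T\Omega$ have full measure, $\xi\circ\pi$ is a potential of $\mu$ on each box, oriented so that $\pi$ increases along $Y$.

### 5.4. The regularization

Fix a smooth nondecreasing function $\beta$ equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,\infty)$. For every child $J$, choose inductively a closed interval $J^*\subset J\cap\Omega$ with these properties:

- $\pi^{-1}(J^*)$ contains no corner of any $P_i$;
- $J^*$ avoids the points at which $J$ is cut, if $J$ is active;
- $J^*$ is disjoint from the starred interval of its parent, if there is one.

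This is possible because a compact strip of return arcs meets only finitely many $P_i$.

Choose an increasing diffeomorphism $y_J:J^*\to[0,1]$. Define
$$s_J=\xi(\inf J)+\mu(J)\,\beta(y_J)$$
on $J^*$, and extend it by constants to $\bar J$. It agrees with $\xi$ at both endpoints. For active $J$, let $s_J'$ be the concatenation of the functions of its children. This is smooth and nondecreasing, and it equals $s_J$ near the endpoints of $J$.

On a box over $J$, first set $H+u=s_J\circ\pi$, where $H=\xi\circ\pi$. Set $u=0$ off the boxes. We remove the jumps along vertical sides in two ways.

*At gates.* Consider a box over $J\in\mathcal A_j$ with a vertical side on $\partial P_j$. Beyond that side lie boxes over the children of $J$, where $H+u=s'_J\circ\pi$. Inside our box, close to that side, take a coordinate $t$ that is constant on $Y$-segments and exceeds $1$ on the side. Redefine
$$H+u=(1-\beta(t))\,s_J\circ\pi+\beta(t)\,s'_J\circ\pi\qquad(t\ge0).\tag{3}$$

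*At $\Sigma$.* On the two sides of a section, $H+u$ is given by two smooth first integrals, nondecreasing along $Y$. They are constant and equal near each endpoint. Interpolate between them as in (3), in a thin rectangle of $X$- and $Y$-segments disjoint from $P_0$.

Now $H+u$ is smooth and nondecreasing along $Y$ inside the boxes, along their open vertical sides, and near $\Sigma$. At any other point $p\in U$, the $X$- and $Y$-segments through $p$ divide a small neighbourhood into four quadrants. Each quadrant either lies in a closed box along a horizontal side, or has interior disjoint from $Q$. In both cases $H+u$ equals the constant $H(p)$ on it. This proves (R1).

In a box over $J$, the values of $H+u$ lie in $\xi(\bar J)$. So the path required by (R2) can be taken inside the closed box, or inside the thin rectangle at $\Sigma$. As $p\to S$ within $Q$, the generation of its box tends to infinity, and the diameter of the box tends to $0$. Thus $u$ is a regularization.

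### 5.5. Layers of bounded complexity

Let $B_j$ be the union of the strips $\pi^{-1}(J^*)$ over all intervals finished by step $j$. Widen each strip slightly at every step, keeping it over a closed subinterval of $J$ and free of corners, so that $B_j\subset\operatorname{int}B_{j+1}$ in $M'$.

These strips cross $P_j$ in disjoint rectangles, each running from an entry gate to an exit gate. The closures of the components of $P_j\setminus B_j$ therefore form a finite family $\mathcal D_j$ of disjoint discs. Each disc of $\mathcal D_{j+1}$ lies in the interior of one of $\mathcal D_j$, and $\bigcap_j\bigcup\mathcal D_j=E$.

The *layer* $L(D)$ of $D\in\mathcal D_j$ is $D$ minus the interiors of the discs of $\mathcal D_{j+1}$. By construction, the support of $\omega_u$ in $L(D)$ comes exactly from the boxes of generation $j+1$ in $D$. In this subsection, "bounded" means bounded in terms of $d$ and $c_{j+2}$ only.

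*The number of these boxes is bounded.* The disc $D$ meets each gate of $P_j$ in at most one arc. Indeed, a rectangle of $B_j\cap P_j$ has its two ends on different gates, so it separates the two parts of a gate on which it ends.

There are at most $d+c_j$ components $V$ of $\bigcup V_i\setminus F_j$. For each, $\pi^{-1}(V)\cap\partial P_j$ consists of at most $c_j$ arcs, and $\pi$ is monotone on each. The part of such an arc in $D$ projects to a subinterval of $V$ containing no interval finished by step $j$.

This subinterval meets at most two members of $\mathcal A_j$. To see this, take three members in $V$. If two have the same parent, a finished interval lies between them. Otherwise the parent of the middle one lies between the other two, and it has a finished child.

Every component of $\pi^{-1}(C)\cap P_j$, for $C\in\mathcal A_j$, avoids $B_j$ and reaches a gate. So $\pi^{-1}(C)$ meets $D$ for at most $2c_j(d+c_j)$ intervals $C\in\mathcal A_j$. Each has boundedly many children, and each child has boundedly many boxes.

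*The number of boundary circles of $L(D)$ is bounded.* A disc of $\mathcal D_{j+1}$ in $D$ is either a component of $P_{j+1}$ or borders a strip of $B_{j+1}$ that meets $D$. The new strips meeting $D$ were just counted. A widened old strip meets $D$ only if it bordered $D$, and there are at most $2c_j$ of these. Each strip crosses $P_{j+1}$ at most $c_{j+1}$ times.

*The form is carried by boundedly many standard squares.* Away from the interpolations (3), $\omega_u$ is supported in bands over intervals $J^*$, where it equals $\mu(J)\,d\beta(y_J)$.

At an interpolation, choose a smooth transverse coordinate $y$ in which $J^*$, the starred intervals of the children, and the spaces between them are consecutive unit intervals. On the starred intervals, take $y$ to be a translate of the given coordinate. This tiles the support in $\{0\le t\le1\}$ by unit squares.

Cut the bands at their intersections with the disc boundaries. Parametrize each remaining piece as a unit square, so that adjacent squares fit together in smooth charts. The support in $L(D)$ is then covered by boundedly many squares with disjoint interiors. On each square,
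$$\omega_u=a_1\,d\beta(t)+a_2\,d\beta(y)+a_3\,d\big(\beta(t)\beta(y)\big),\qquad|a_i|\le\eta_j .\tag{4}$$

### 5.6. New charts at $E$

Round the corners of the discs, away from the squares. Orient the discs of $\mathcal D_0$. Near each $\partial D$, choose an orientation-preserving coordinate $\phi_D$ onto a neighbourhood of the unit circle, with $D$ on the inside. Choose it so that the bands crossing $\partial D$, with their square coordinates, are equally spaced radial sectors in a standard form depending only on their number, up to symmetries of the square.

Two layers have the same *type* if an orientation-preserving diffeomorphism between them respects the outer boundary, the coordinates $\phi$ near all boundary circles, and the coordinates of all squares.

For each $c$, only finitely many types are possible when $c_{j+2}\le c$. Indeed, by §5.5 there are finitely many patterns in which the squares can be attached to each other and to the boundary collars. The pattern determines a regular neighbourhood of their union. The rest of the layer consists of compact planar surfaces. Relative to that neighbourhood, it is determined by which boundary circles belong to the same component.

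For each type, fix a diffeomorphism onto the closed unit disc with disjoint round discs $\{|z-z_i|<r_i\}$ removed, where $r_i\le\frac12$. This gives maps $g_D$ on all layers. By uniqueness of collars we may require
$$g_D=\phi_D\ \text{ near }\partial D,\qquad g_D=z_i+r_i\phi_{D_i}\ \text{ near each inner circle }\partial D_i .$$

For a fixed type, $(g_D)_*\omega_u$ depends linearly on the coefficients in (4). So there are constants $K(c)$ and $0<\lambda(c)<1$ such that, whenever $D\in\mathcal D_j$ and $c_{j+2}\le c$,
$$r_i\ge\lambda(c),\qquad\|(g_D)_*\omega_u\|_{C^c}\le K(c)\,\eta_j .$$
These constants depend only on $c$ and $d$, and not on the polygons.

Define similarities by $\Lambda_D=\mathrm{id}$ for $D\in\mathcal D_0$ and $\Lambda_{D_i}(z)=\Lambda_D(z_i+r_iz)$. The maps $\Lambda_D\circ g_D$ fit together smoothly. Nested discs shrink to points in both the source and the target. So on each disc of $\mathcal D_0$ these maps extend to a homeomorphism $g$ onto the unit disc, which is a diffeomorphism off $E$.

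On the image of a layer of level $j$, with $c=c_{j+2}$, scaling gives
$$\|g_*\omega_u\|_{C^c}\le K(c)\,\lambda(c)^{-j(c+1)}\,\eta_j .\tag{5}$$
By (2), for each fixed $c$ the right side is at most $1/c$ for all $j$ beyond some $j(c)$. The numbers $j(c)$ do not depend on the polygons. We can therefore choose $(c_j)$ at the outset to grow so slowly that $j\ge j(c_{j+2})$ for all large $j$.

Then (5) shows that $g_*\omega_u$ and all its derivatives tend to $0$ at $g(E)$. By the mean value theorem, its extension by zero is smooth. Take the maps $g$, on the interiors of the discs of $\mathcal D_0$, as charts, together with the original charts of $M\setminus E$. This is the required smooth structure. ∎

## 6. Consequences and examples

**Proof of Corollary C.** Flows on the sphere and the projective plane have no non-closed recurrent orbits, by Poincaré–Bendixson theory. The same holds on the Klein bottle [M]. So Theorem A applies with $E=\emptyset$. On the sphere, closed $1$-forms are exact.

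For the other surfaces, fix an irrational $\alpha$ and consider the closed form $d(y-\alpha x+b(x,y))$ on the torus. Take $b$ supported in a small disc away from the circle $\{x=0\}$. Choose it so that all critical points are nondegenerate and there are many local maxima and minima. Off a finite set, the associated area-preserving flow returns to this circle by the rotation through $\alpha$.

Replacing a small invariant disc around a centre by a Möbius band of periodic orbits adds a crosscap. Replacing discs around a maximum and a minimum by an annulus of periodic orbits adds an orientable handle. In this way we obtain a smooth flow with the same return map on every remaining closed surface.

Let $\Sigma$ be an arc of the circle, and let $K$ be a compact nowhere dense subset of its interior. Multiply the field by a smooth nonnegative function vanishing exactly on a copy of $K$ slightly downstream. By Baire's theorem, a residual set of rotation orbits avoids $K$. Recurrent orbits therefore remain dense, so the new flow is non-wandering, and $\Sigma$ is a section.

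The set $\Sigma\setminus\Omega$ is the union of $K$ and a finite set. An invariant length giving it measure zero is invariant under the map induced on $\Sigma$ by the rotation. By unique ergodicity, it is a multiple of Lebesgue measure.

If $K$ has positive Lebesgue measure, Theorem B(1) shows that the flow is not $C^1$-conservative. If $K=\{0\}\cup\{1/\log n:n\ge n_0\}$, then $\ell_n\asymp1/(n\log^2n)$, and the flow is not $C^2$-conservative. ∎

**Proof of Theorem D(1).** Take an irrational linear flow with defining form $\omega$. Let $R=[-1,1]^2$ be an affine flow box in which $\omega$ is a constant multiple of $dy$. For $0<\theta<\frac14$, consider the four maps
$$A_i(x,y)=(\theta x,\ \theta y+y_i),\qquad y_i\in\{\pm\tfrac14,\pm\tfrac34\}.$$
Multiply the field by a smooth nonnegative function vanishing exactly on their attractor, a Cantor set. On the left side of $R$, the gaps have Lebesgue lengths $\ell_n\asymp n^{-a}$, where $a=\log(1/\theta)/\log4$. As above, Lebesgue measure is, up to scale, the only candidate in Theorem B(1).

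Suppose $a>(r+1)/2$. Choose $\lambda<\frac12$ with $\theta<\lambda^{r+1}$, and let $G_i(z)=\lambda z+(\pm\frac12,\pm\frac12)$. Choose a diffeomorphism
$$g:R\setminus\textstyle\bigcup\operatorname{int}A_iR\longrightarrow R\setminus\bigcup\operatorname{int}G_iR$$
equal to the identity near $\partial R$ and to $G_iA_i^{-1}$ near $\partial A_iR$. The maps $G_w\,g\,A_w^{-1}$, over all finite words $w$, fit together. They extend to a homeomorphism $h$ of the torus that is the identity outside $R$ and a diffeomorphism off the attractor.

On the pieces with $|w|=j$, the $C^r$ norm of $h_*\omega$ is $O\big((\theta/\lambda^{r+1})^j\big)$. So $h_*\omega$ extends by zero to a closed $C^r$ form, and the flow is $C^r$-conservative. Since $a$ can be arbitrarily close to $(r+1)/2$, the exponent is optimal. If also $a<(r+2)/2$, Theorem B(1) shows that the flow is not $C^{r+1}$-conservative. ∎

**Proof of Theorem D(2).** Take an irrational linear flow and a section $\Sigma$. Take scaled polar coordinates $(\varrho,\vartheta)$, $\varrho<3$, around a point $o$ away from $\Sigma$. Let $\Phi$ be a diffeomorphism from $\mathbb T^2\setminus\{o\}$ onto $\mathbb T^2\setminus\{\varrho\le1\}$, equal to the identity off this chart, with
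$$\Phi(\varrho,\vartheta)=(1+\varrho,\ \vartheta+1/\varrho)\qquad(0<\varrho\le1).$$
Push the field forward by $\Phi$. Slow it down so that it extends smoothly by zero over the disc $\{\varrho\le1\}$. The resulting flow is non-wandering. The set $\Sigma\setminus\Omega$ is finite, so $\Sigma$ is rapid.

A line passing at a small distance $\delta$ from $o$ becomes an arc that makes at least $c/\delta$ half-turns in the compact annulus $\{1\le\varrho\le2\}$. Under any fixed homeomorphism, the endpoints of a half-turn remain a definite distance apart. So in any equivalent $C^1$ flow, the return time along this arc is at least $c'/\delta$.

If that flow preserved an area, its flux would correspond to a multiple of Lebesgue measure on $\Sigma$. The area swept out by the return arcs is the integral of the return time against the flux. It would be at least a positive multiple of $\int_0^{\delta_0}d\delta/\delta=\infty$, which is impossible. So the flow is not even $C^1$-conservative. ∎
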